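\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sm}{\mathsf{m}}
\newcommand{\sk}{\mathsf{k}}

\begin{document}
\title[The FitzHugh--Nagumo system without inhibitor diffusion]{Reaction-interface systems with curvature and the singular limit of the FitzHugh--Nagumo system without inhibitor diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We justify, in every dimension $n\ge2$, the sharp interface limit of FitzHugh--Nagumo type systems in which the recovery variable does not diffuse. The limit is a forced mean curvature flow coupled with an ordinary differential equation at each point of space. The interface may contain wave tips, where its velocity changes sign and the forcing fails to be Lipschitz continuous. If the zeros of the initial velocity are simple, we prove that the limit problem has a unique local in time solution, and that the transition layers generated by general initial data converge to it at the rate $\ep^\theta$ for every $\theta<1$. For excitable kinetics and data without tips, these results hold until the interface develops a geometric singularity.
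\end{abstract}
\maketitle

\section{Introduction}

A wave in an excitable medium has a front, across which the medium becomes excited, and a back, across which it starts to recover. In two or more dimensions a front and a back may join at a \emph{tip}, as they do in traveling spots and spiral waves. The usual description of such patterns replaces the thin transition layers by interfaces moving under an eikonal-curvature law (see, e.g., \cite{TK}). Our purpose is to justify this description when only the activator diffuses, which is the situation in nerve and cardiac tissue.

We consider the system
\begin{equation}\label{RD}
\begin{cases}
u_t=\Delta u+\ep^{-2}f(u)+\ep^{-1}F(u,v),\\
v_t=\sigma^2\Delta v+g(u,v),
\end{cases}
\qquad f(u):=u(1-u)\Big(u-\frac12\Big),
\end{equation}
where $\ep>0$ is small and $\sigma\ge0$. The main case is $\sigma=0$. The FitzHugh--Nagumo system corresponds to $F=\alpha u(1-u)-\beta v$ and a linear $g$. Chen, Kohsaka and Ninomiya \cite{CKN} use
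\begin{equation}\label{CKN}
F=\alpha u(1-u)-\beta v,\qquad g=g_1u-\frac{g_2v}{g_3v+g_4},
\end{equation}
with positive constants such that $g_1g_3>2g_2$. For $\sigma=0$, a formal expansion predicts that $u\to\one_{\Omega(t)}$ as $\ep\downarrow0$, where
\begin{equation}\label{SLP}
\begin{cases}
V=W(v)-\kappa,& x\in\Gamma(t):=\partial\Omega(t),\ t>0,\\
v_t=g(\one_{\Omega(t)},v),& x\in\R^n,\ t>0,
\end{cases}
\qquad W(v):=6\sqrt2\int_0^1F(u,v)\,du .
\end{equation}
Here $V$ is the outer normal velocity and $\kappa$ is the sum of the principal curvatures, positive for a ball.

For fixed $\sigma>0$ the corresponding limit is well understood. X.-Y. Chen \cite{CXY} solved the limit problem locally in time, and X. Chen \cite{C} proved convergence. Alfaro, Hilhorst and Matano \cite{AHM} obtained the error bound $O(\ep)$, and the profile of the layer was identified in \cite{AM}. These works rely on the smoothing effect of the equation for $v$. For generalized solutions and singular limits in the level set framework we refer to \cite{GGI,SS}. The uniqueness theorems for FitzHugh--Nagumo type interfaces in \cite{BCLM,BLM} again concern a diffusing $v$. Mugnai and R\"oger \cite{MR} treat Allen--Cahn equations with rough forcing and obtain varifold limits along subsequences.

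When $\sigma=0$, even the limit problem is delicate. Chen and Gao \cite{CG} showed for a related one-dimensional problem that uniqueness can fail if an interface starts with zero speed. Chen, Ninomiya and Wu \cite{CNW} proved that \eqref{SLP} with $n=1$ is globally well-posed if all initial speeds are nonzero. Following \cite{NW}, they express $v$ through the \emph{arrival times} of the interfaces. These are Lipschitz functions as long as the speeds do not vanish, and this regularity in turn keeps the speeds away from zero. For $n=2$, special solutions are studied in \cite{CKN,NW}. To our knowledge, neither the unique solvability of \eqref{SLP} for general data with tips nor the convergence of \eqref{RD} to \eqref{SLP} has been proved for $n\ge2$.

The obstacle is that a connected interface containing both a front and a back must have points of zero speed. Suppose that near such a point $\Omega(t)=\{x_2<-(x_1-t)^2\}$. A point with $x_2<0$ is then excited for the time $2\sqrt{-x_2}$. Thus $v$ is only $\frac12$-H\"older continuous, and the usual comparison arguments for forced curvature flow do not apply.

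We keep the scheme of \cite{CNW}, but replace the Lipschitz bound for arrival times by an integral bound for the time that earlier interfaces have spent near a point of the present one. If the zeros of $V$ are simple, then $\Gamma(s)$ and $\Gamma(t)$ cross at an angle of order $t-s$. This alone leads to the divergent integral $\int ds/(t-s)$. However, the value of $v$ on $\Gamma(t)$ is governed by the position of $\Gamma(s)$ \emph{relative to} $\Gamma(t)$. Measuring perturbations in a H\"older norm therefore gains a factor $(t-s)^\gamma$, and the integral converges.

To apply this to \eqref{RD}, we have to locate the transition layer by a regular hypersurface, although $v$ is only known to be bounded. We use an auxiliary hypersurface moving by
\[
V=-\kappa+\ep^{-1}\big(u-\tfrac12\big),
\]
which is attracted to the layer and turns out to solve \eqref{SLP} approximately. This feedback resembles nudging in data assimilation \cite{AOT}. Its analysis rests on the standard projection onto the translation mode of the layer; see \cite{NgW} for regularity estimates of layers in the unforced equation. Our condition on the initial data is analogous to the transversality condition of \cite{GST} for equations with hysteresis.

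Section~\ref{sec:results} contains the definitions and the three main theorems, which are proved in Section~\ref{sec:proofs}. The proofs of four technical lemmas are collected in the Appendix.

\section{Main results}\label{sec:results}

Let $n\ge2$. We assume that $F$ and $g$ are smooth and that $|g(u,v)|\le C(1+|v|)$ for $u$ in bounded sets. By the maximum principle and Gronwall's inequality, all solutions below are then bounded on bounded time intervals, uniformly for small $\ep$. We may therefore treat $F$, $g$ and $W$ as bounded functions with bounded derivatives.

We impose $\Omega(0)=\Omega_0$ and $v(\cdot,0)=v_0$, and use the following conditions.
\begin{itemize}
\item[\bf(H1)] (Regularity) $\Omega_0$ is a bounded open set with smooth boundary $\Gamma_0$. The function $v_0$ is bounded and Lipschitz continuous in $\R^n$, and its restriction to $\Gamma_0$ is smooth.
\item[\bf(H2)] (Simple tips) The initial velocity $V_0:=W(v_0)-\kappa$ satisfies $|V_0|+|\nabla_{\Gamma_0}V_0|>0$ on $\Gamma_0$.
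\end{itemize}
Condition {\bf(H2)} is generic. By Sard's theorem, it holds after almost any constant is added to $W$. For \eqref{CKN} and any data satisfying {\bf(H1)}, it thus holds for almost every $\alpha$. It cannot be dropped; see Remark~\ref{rk:H2}.

\begin{definition}\label{def:sol}
(i) A family of bounded open sets $\Omega(t)$, $0\le t\le T$, is a \emph{flow} if $\Sigma:=\bigcup_t\Gamma(t)\times\{t\}$ is compact and, near each point of $\Sigma$, we have $\Omega(t)=\{x_n<\varphi(x',t)\}$ after a rotation, where $\varphi\in\bigcap_{p<\infty}W^{2,1}_p$.

(ii) A pair $(\Omega,v)$ is a \emph{solution} of \eqref{SLP} for $0\le t\le T$ if $\Omega$ is a flow starting from $\Omega_0$,
\begin{equation}\label{ode}
v(x,t)=v_0(x)+\int_0^tg\big(\one_{\Omega(s)}(x),v(x,s)\big)\,ds\quad\text{for all }(x,t),
\end{equation}
and $V=W(v)-\kappa$ almost everywhere on $\Sigma$. It is \emph{classical} if the functions $\varphi$ belong to $C^{2+1/2,1+1/4}$.
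\end{definition}

The next notion takes the place of the Lipschitz continuity of the arrival time.

\begin{definition}
For $x\in\Gamma(t)$ and $\gamma,\lambda>0$, define the \emph{passage time}
\[
\Theta_{\gamma,\lambda}(x,t):=\big|\{s\in(0,t)\mid\dist(x,\Gamma(s))\le\lambda(t-s)^\gamma\}\big| .
\]
A solution for $0\le t\le T$ is \emph{nondegenerate} if for each $\gamma\in(0,\frac14]$ there is $C$ such that
\begin{equation}\label{N}
\int_{(t_0-r^2,t_0)\cap(0,T)}\int_{\Gamma(t)\cap B_r(x_0)}\Theta_{\gamma,\lambda}\,d\mathcal H^{n-1}dt\le C\lambda r^n
\end{equation}
for all $\lambda,r>0$ and all $(x_0,t_0)$.
\end{definition}

\begin{theorem}\label{thm:local}
Assume {\bf(H1)}.
\begin{itemize}
\item[\rm(i)] If {\bf(H2)} holds, then \eqref{SLP} has a nondegenerate solution for $0\le t\le T$, for some $T>0$.
\item[\rm(ii)] A nondegenerate solution coincides with every solution having the same initial data, on their common interval of definition.
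\end{itemize}
\end{theorem}

For the second theorem only, we assume that the kinetics are excitable:
\begin{itemize}
\item[\bf(A)] $W'(v)g(0,v)\ge0\ge W'(v)g(1,v)$ on an interval which contains the values of $v_0$ and is positively invariant for $v'=g(0,v)$ and for $v'=g(1,v)$.
\end{itemize}
Recall that the reach of a hypersurface is the largest radius of a tubular neighborhood. It degenerates when the curvature blows up or two sheets collide.

\begin{theorem}\label{thm:max}
Assume {\bf(H1)} and {\bf(A)}, and suppose that $V_0$ has no zeros. Then there is $T_{\max}\in(0,\infty]$ such that, for every $T<T_{\max}$, problem \eqref{SLP} has a unique solution for $0\le t\le T$. It is classical and nondegenerate, and $V$ never vanishes. If $T_{\max}<\infty$, then $\liminf_{t\uparrow T_{\max}}\operatorname{reach}\Gamma(t)=0$.
\end{theorem}

We turn to the singular limit. Given a solution $(\Omega,v)$ for $0\le t\le T$, let $D$ be a smooth bounded domain containing all the sets $\overline{\Omega(t)}$. Let $(u^\ep,v^\ep)$ solve \eqref{RD} in $D$ with homogeneous Neumann conditions (none for $v^\ep$ if $\sigma=0$) and initial data $(u_0,v_0)$. We do not require $u_0$ to have a layer:
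\begin{itemize}
\item[\bf(H3)] $u_0\in C^2(\overline D)$ is independent of $\ep$, $\{u_0>\frac12\}=\Omega_0$, $\{u_0=\frac12\}=\Gamma_0$, and $\nabla u_0\ne0$ on $\Gamma_0$.
\end{itemize}
Let $U(z):=(1+e^{-z/\sqrt2})^{-1}$, so that $U''+f(U)=0$, $U(0)=\frac12$ and $\int_\R(U')^2=1/(6\sqrt2)$. Signed distances are taken positive inside.

\begin{theorem}\label{thm:limit}
Assume {\bf(H1)} and {\bf(H3)}, and let $(\Omega,v)$ be a nondegenerate solution for $0\le t\le T$. For each $\theta\in(0,1)$ there are $C,\ep_0>0$ such that the following hold whenever $\sigma\ge0$, $\ep+\sigma\le\ep_0$ and $3\ep\le t\le T$.
\begin{itemize}
\item[\rm(i)] There is a $C^2$ hypersurface within Hausdorff distance $C(\ep+\sigma)^\theta$ of $\Gamma(t)$ whose signed distance $\tilde d(\cdot,t)$ satisfies $|u^\ep-U(\tilde d/\ep)|\le C\ep$ in $D$.
\item[\rm(ii)] $|u^\ep(x,t)-\one_{\Omega(t)}(x)|\le C\ep$ if $\dist(x,\Gamma(t))\ge C(\ep+\sigma)^\theta$.
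\item[\rm(iii)] $\|v^\ep(\cdot,t)-v(\cdot,t)\|_{L^1(D)}\le C(\ep+\sigma)^\theta$.
\end{itemize}
\end{theorem}

Theorem~\ref{thm:limit} applies for as long as the solution is nondegenerate. For data with tips we verify this only for a short time, and under the assumptions of Theorem~\ref{thm:max} for all $T<T_{\max}$. We make no claim beyond a geometric singularity.

\begin{remark}
The model \eqref{CKN} with $u_0,v_0\ge0$ is covered after $g$ is modified for $v<-g_4/(2g_3)$. The modification has no effect, since $u^\ep,v^\ep\ge-C\ep$ by the maximum principle. Here $W(v)=\sqrt2\alpha-6\sqrt2\beta v$, and {\bf(A)} holds on $[0,\infty)$.
\end{remark}

\section{Sharp interfaces and diffuse interfaces}\label{sec:proofs}

This section has three parts, devoted to existence, to uniqueness and continuation, and to the singular limit. We first fix some notation.

A \emph{collar} for a flow consists of a closed Riemannian manifold $M$ of dimension $n-1$, possibly disconnected, and a smooth family of embeddings $X(\cdot,\cdot,t):M\times[-\ell_0,\ell_0]\to\R^n$ such that
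\[
\Gamma(t)=\{X(y,h(y,t),t)\mid y\in M\},\qquad |h|<\ell_0/2,
\]
and $X(y,\zeta,t)\in\Omega(t)$ exactly when $\zeta<h(y,t)$. Every flow has a collar inside any given neighborhood of $\Sigma$. Indeed, one patches the functions $\varphi-x_n$ together, approximates the result and its spatial gradient by a smooth function, and follows the gradient lines from the zero set of the latter. On a short time interval $X$ can be taken independent of $t$. The function $h$ has the same regularity as $\varphi$.

In a collar, the law $V+\kappa=G$ reads
\begin{equation}\label{graph}
h_t=a[h]:\nabla^2h+b[h]+J[h]\,G .
\end{equation}
Here $a[h]$, $b[h]$, $J[h]$ are smooth functions of $(y,t,h,\nabla h)$, $a$ is positive definite and $J>0$. They do not depend explicitly on $t$ if $X$ does not.

For $0<\beta<1$, we write $C^\beta$ and $[\,\cdot\,]_\beta$ for the H\"older space and seminorm with respect to the parabolic distance $|y-y'|+|t-t'|^{1/2}$. We fix $p:=2n+3$. A function in $W^{2,1}_p$ is then Lipschitz continuous for this distance, and its gradient lies in $C^{1/2}$. We use the linear $L^p$ and Schauder theories of \cite[Chapter IV]{LSU} freely. Let $Q_r(y,t):=B_r(y)\times(t-r^2,t)\subset M\times\R$. For a function $\nu$, extended by zero outside its time interval, put
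\[
\|\nu\|_*:=\sup_{r,y,t}\ r^{-n}\int_{Q_r(y,t)}|\nu| .
\]
Note that $\|\nu\|_*\le C\|\nu\|_\infty$, and that \eqref{N} says $\|\Theta_{\gamma,\lambda}\|_*\le C\lambda$. The following linear estimate is proved in the Appendix.

\begin{lemma}\label{lem:linear}
Let $Pw:=w_t-a:\nabla^2w-B\cdot\nabla w-B_0w$ on $M\times(t_1,t_2)$, where $t_2-t_1\le\Lambda$, $a\ge\Lambda^{-1}$ and $\|a\|_{C^{1/2}}+\|B\|_{L^{2p}}+\|B_0\|_{L^{2p}}\le\Lambda$. Let $w\in W^{2,1}_p$. The following hold with $C=C(M,\Lambda)$.

{\rm(i)} If $Pw=\nu_0+\nu$ with bounded $\nu_0$ and $\nu$, then $w=w_1+w_2$, where $w_1(\cdot,t_1)=0$ and
\begin{gather*}
\|w_1\|_{C^{3/4}}\le C\|\nu\|_*,\qquad
|\nabla w_1(y,t)|\le C\sum_{r\in2^{\mathbb Z},\ r\le C}r^{-n}\int_{Q_r(y,t)}|\nu|,\\
\|w_2\|_{W^{2,1}_p}\le C\big(\|\nu\|_*+\|\nu_0\|_\infty+\|w(\cdot,t_1)\|_{W^{2-2/p}_p}\big).
\end{gather*}

{\rm(ii)} If $Pw=0$, then $\|w\|_\infty\le C\|w(\cdot,t_1)\|_\infty$.
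\end{lemma}

\subsection{The local existence of nondegenerate solutions}
In this subsection $M=\Gamma_0$ and $X(y,\zeta)=y+\zeta\mathbf n(y)$, where $\mathbf n$ is the outer normal.

\begin{proposition}\label{prop:exist}
Assume {\bf(H1)} and {\bf(H2)}. For some $T>0$, problem \eqref{SLP} has a solution such that
\begin{equation}\label{strip}
\big|\{y\in B_r\mid|h(y,t)-h(y,s)|\le\ell\}\big|\le C\,\ell\,r^{n-2}\,\frac{|\log(t-s)|^2}{t-s}
\end{equation}
for all balls $B_r\subset M$, all $\ell>0$ and all $0\le s<t\le T$.
\end{proposition}

\begin{proof}
{\bf Step 1: regularization.} Let $H$ be smooth and nondecreasing, with $H=0$ on $(-\infty,-1]$ and $H=1$ on $[1,\infty)$, and let $H_\eta:=H(\cdot/\eta)$. Given $h$, solve
\[
\mathcal V_t(y,\zeta,t)=g\big(H_\eta(h(y,t)-\zeta),\mathcal V\big),\qquad\mathcal V(y,\zeta,0)=v_0(X(y,\zeta)),
\]
and put $G(y,t):=W(\mathcal V(y,h(y,t),t))$. Then $|G|\le C$, independently of $h$ and $\eta$.

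Consider the set of $h$ with $h(\cdot,0)=0$ and $\|h\|_{C^{1/4}}+\|\nabla h\|_{C^{1/4}}\le\ell_0/4$. Map $h$ to the solution, with zero initial value, of the linear equation obtained by freezing $a,b,J,G$ in \eqref{graph}. The image is bounded in $W^{2,1}_{p'}$ for every finite $p'$. Hence, for small $T$ independent of $\eta$, this is a continuous compact map of the set into itself. Let $h=h_\eta$ be a fixed point. For fixed $\eta$ the function $G$ is H\"older continuous. So $h\in C^{2,1}$, and $Z:=h_t$ satisfies $Z(\cdot,0)=V_0$.

For $-T\le t<0$ put $h:=tV_0$ and define $G$ by \eqref{graph}. Then $G$ is smooth for $t<0$ and continuous across $t=0$. For $0<\rho\le T$ and $t\geq 0$, the difference quotient $q(y,t):=(h(y,t)-h(y,t-\rho))/\rho$ satisfies
\begin{equation}\label{q}
Pq=J[h]\,\frac{G(y,t)-G(y,t-\rho)}\rho,\qquad q(\cdot,0)=V_0,
\end{equation}
where $a=a[h]$ and $|B|+|B_0|\le C(1+|\nabla^2h(y,t-\rho)|)$. Thus Lemma~\ref{lem:linear} applies uniformly in $\eta$ and $\rho$. Estimating $\mathcal V_\zeta$ by Gronwall's inequality gives
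\begin{equation}\label{Gt}
|G_t(y,t)|\le C+C|Z(y,t)|\Big(1+\int_0^tH_\eta'\big(h(y,s)-h(y,t)\big)\,ds\Big).
\end{equation}
For fixed $\eta$ this is bounded, so letting $\rho\to0$ in \eqref{q} shows that $Z\in W^{2,1}_p$. Define
\begin{gather*}
\mu(y,t):=\int_0^t(t-s)^{1/8}H_\eta'\big(h(y,s)-h(y,t)\big)\,ds,\\
N(T'):=\|Z-V_0\|_{C^{1/2}(M\times[0,T'])}+\|\mu\one_{\{0<t<T'\}}\|_* ,
\end{gather*}
with $\mu:=0$ for $t<0$. For fixed $\eta$, the function $N$ is continuous and $N(0+)=0$. We shall find $c_1\in(0,1)$ and $T$, independent of $\eta$, such that $N(T')\le c_1$ implies $N(T')\le c_1/2$ for $T'\le T$. Assume then that $N(T')\le c_1$, and let $t\le T'$. The constants below do not depend on $\eta$, $\rho$, $c_1$ or $T$.

{\bf Step 2: the arrival time estimate.} We have $|Z(y,t)-Z(y,s)|\le(t-s)^{1/4}$. On the interval of those $s$ with $2(t-s)^{1/4}\le|Z(y,t)|$, the function $h(y,\cdot)$ is therefore monotone with speed at least $|Z(y,t)|/2$. Taking $h(y,s)$ as the variable of integration, we see that this interval contributes at most $2$ to $|Z|\int H_\eta'\,ds$. For all other $s$ we have $|Z(y,t)|\le\sqrt2|Z(y,t)|^{1/2}(t-s)^{1/8}$. Hence \eqref{Gt} yields
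\[
|G_t|\le C+C|Z|^{1/2}\mu .
\]
Since also $|G|\le C$, the right-hand side of \eqref{q} can be written as $\nu_0+\nu$ with
\begin{equation}\label{nu}
|\nu_0|\le C,\qquad|\nu(y,t)|\le\frac C\rho\min\Big\{1,\int_{t-\rho}^t(|Z|^{1/2}\mu)(y,t')\,dt'\Big\}.
\end{equation}
In particular $\|\nu\|_*\le Cc_1$. Lemma~\ref{lem:linear} gives $q=w_1+w_2$ with $\|q\|_{C^{3/4}}\le C$ and $|\nabla w_2-\nabla V_0|\le CT^{1/4}$. By interpolation, and then letting $\rho\to0$,
\begin{equation}\label{Zsmall}
\|q-V_0\|_{C^{1/2}}+\|Z-V_0\|_{C^{1/2}}\le CT^{1/8}.
\end{equation}

{\bf Step 3: the interfaces cross transversally.} Fix $(y,t)$. Since $q(y,t)$ is the mean of $Z(y,\cdot)$ over $(t-\rho,t)$, we have
\[
|Z|\le|q(y,t)|+C(r^{1/2}+\rho^{1/4})\quad\text{in }B_r(y)\times\big((t-r^2-\rho)^+,t\big).
\]
Thus \eqref{nu} gives
\[
r^{-n}\int_{Q_r(y,t)}|\nu|\le C\min\Big\{\frac r\rho,\ c_1\big(|q(y,t)|^{1/2}+r^{1/4}+\rho^{1/8}\big)\Big\}.
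\]
We sum the first bound over dyadic $r\le\rho^2$, and the second over the remaining $O(|\log\rho|)$ scales. This gives
\begin{equation}\label{gradq}
|\nabla q-\nabla V_0|\le CT^{1/4}+Cc_1\big(1+|q|^{1/2}|\log\rho|\big).
\end{equation}

By {\bf(H2)}, a neighborhood of $\{V_0=0\}$ is covered by finitely many coordinate boxes in which $y_1=V_0$. Fix $c_1$ small and let $T$ be small. By \eqref{Zsmall} and \eqref{gradq}, the set $\{|q(\cdot,t)|\le|\log\rho|^{-2}\}$ lies in these boxes, and $\partial_{y_1}q\ge\frac12$ on it. Let $\lambda\le|\log\rho|^{-2}$. Along a segment parallel to the $y_1$-axis, $q$ can cross the levels in $[-\lambda,\lambda]$ only upwards. So $\{|q|\le\lambda\}$ meets the segment in an interval of length at most $4\lambda$. Consequently
\[
|\{y\in B_r\mid|q(y,t)|\le\lambda\}|\le C\lambda r^{n-2}|\log\rho|^2 .
\]
This also holds, trivially, for $\lambda>|\log\rho|^{-2}$. Taking $\rho=t-s$ and $\lambda=\ell/\rho$, we obtain \eqref{strip} for $h_\eta$ and $t\le T'$.

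{\bf Step 4: conclusion.} By \eqref{strip} with $\ell=\eta$,
\[
\int_{B_r}\mu(y,t)\,dy\le Cr^{n-2}\int_0^t\rho^{-7/8}|\log\rho|^2\,d\rho\le Cr^{n-2}T^{1/16}.
\]
Together with \eqref{Zsmall}, this gives $N(T')\le CT^{1/16}\le c_1/2$ for small $T$. Hence $N(T)\le c_1$, and \eqref{strip} holds on $[0,T]$ uniformly in $\eta$.

Along a sequence $\eta\to0$, the functions $h_\eta$ converge to some $h$, weakly in every $W^{2,1}_{p'}$ and uniformly together with their gradients. The limit satisfies \eqref{strip}. By Fubini's theorem, the set $\{s<t\mid h(y,s)=h(y,t)\}$ is null for almost every $(y,t)$. At such a point,
\[
H_\eta\big(h_\eta(y,s)-h_\eta(y,t)\big)\to\one_{\{h(y,s)>h(y,t)\}}\quad\text{for almost every }s<t.
\]
Therefore $G(y,t)\to W(v(X(y,h(y,t)),t))$, where $v$ is defined by \eqref{ode}. We may now pass to the limit in \eqref{graph}.
\end{proof}

\subsection{The uniqueness and continuation of solutions}
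Let $(\Omega,v)$ be a nondegenerate solution for $0\le t\le T$, described by $h$ in a collar $X$. Let $c_0>0$ be a small constant depending only on $X$ and $h$. We prove a stability estimate for approximate solutions, which gives uniqueness and will be used again for the singular limit.

Let $0\le t_1<t_2\le T$, and let $\tilde h\in W^{2,1}_p(M\times(t_1,t_2))$ satisfy $|\tilde h-h|\le c_0$. Denote by $\tilde\Omega(t)$ and $\tilde\Gamma(t)$ the corresponding sets, and by $\tilde G$ the function for which $\tilde h$ solves \eqref{graph}. Put $\tilde\Omega(t):=\Omega(t)$ for $t<t_1$, and define $\tilde v$ from $\tilde\Omega$ by \eqref{ode}.

\begin{proposition}\label{prop:stab}
Let $\gamma\in(0,\frac14]$ and $0\le\delta\le c_0$. Assume that
\begin{itemize}
\item[\rm(a)] $\|\tilde h\|_{C^{1/2}}+\|\nabla\tilde h\|_{C^{1/2}}+\|\tilde h(\cdot,t_1)\|_{W^{2-2/p}_p}\le\Lambda$;
\item[\rm(b)] $|\tilde h(\cdot,t_1)-h(\cdot,t_1)|\le\delta$;
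\item[\rm(c)] for almost every $(y,t)$, with $\tilde x:=X(y,\tilde h(y,t),t)$,
\[
|\tilde G(y,t)-W(\tilde v(\tilde x,t))|\le\Lambda\Big(\delta+\big|\{s\in(t_1,t)\mid\dist(\tilde x,\tilde\Gamma(s))<\delta\}\big|\Big).
\]
\end{itemize}
Then $|\tilde h-h|\le C\delta^{1-2\gamma}$, where $C$ depends only on $\Lambda$, $\gamma$, the solution and its collar.
\end{proposition}

\begin{proof}
Let $w:=\tilde h-h$ for $t\ge t_1$ and $w:=0$ for $t<t_1$. On $M\times(t_1,t_2)$ we have
\[
Pw=\nu:=J[\tilde h]\big(\tilde G(y,t)-W(v(x,t))\big),\qquad x:=X(y,h(y,t),t),
\]
where $a=a[\tilde h]$ and $|B|+|B_0|\le C(1+|\nabla^2h|)$. Fix $t'\in(t_1,t_2]$ and put $e:=\|w\|_{C^{2\gamma}(M\times[t_1,t'])}$.

Given $(y,t)$ with $t_1<t\le t'$, call $s\in(0,t)$ \emph{bad} if $\one_{\tilde\Omega(s)}(\tilde x)\ne\one_{\Omega(s)}(x)$ or $\dist(\tilde x,\tilde\Gamma(s))<\delta$. Since $|\tilde x-x|\le Ce$, condition (c) and Gronwall's inequality for \eqref{ode} give
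\begin{equation}\label{bad}
|\nu(y,t)|\le C\big(\delta+e+|\{s\text{ bad}\}|\big).
\end{equation}

{\bf Claim:} if $s$ is bad, then $\dist(x,\Gamma(s))\le Ce(t-s)^\gamma+C\delta$.

A bad $s$ clearly satisfies $\dist(x,\Gamma(s))\le C(e+\delta)$, so we may assume $t-s\le c_0$. The segment from $x$ to $\tilde x$ then lies in the collar at all times in $[s,t]$. Let $(Y,\Xi)(\cdot,s)$ be the inverse of $X(\cdot,\cdot,s)$, and put
\[
\Phi(\cdot,s):=h(Y(\cdot,s),s)-\Xi(\cdot,s),\qquad\tilde\Phi(\cdot,s):=\Phi(\cdot,s)+w(Y(\cdot,s),s).
\]
These functions are comparable to the signed distances to $\Gamma(s)$ and $\tilde\Gamma(s)$. As $s$ is bad,
\[
|\Phi(x,s)|\le|\tilde\Phi(\tilde x,s)-\Phi(x,s)|+C\delta .
\]
Since $\tilde\Phi(\tilde x,t)=\Phi(x,t)=0$, we can write
\[
\tilde\Phi(\tilde x,s)-\Phi(x,s)=\big(w(Y(\tilde x,s),s)-w(y,t)\big)+\Big[\Phi(\cdot,s)-\Phi(\cdot,t)\Big]_x^{\tilde x}.
\]
If $s\ge t_1$, the first term is bounded by $Ce(t-s)^\gamma$, because $|Y(\tilde x,s)-y|\le C(t-s)$. If $s<t_1$, it is bounded by $\delta+e(t-t_1)^\gamma$, by (b). The second term is bounded by $C(t-s)^{1/4}|\tilde x-x|$, because $\nabla h\in C^{1/2}$. This proves the Claim.

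For $t-s\ge\delta$ we have $\delta\le\delta^{1-\gamma}(t-s)^\gamma$. So the bad times have measure at most $\delta+\Theta_{\gamma,\lambda}(x,t)$ for any $\lambda>C(e+\delta^{1-\gamma})$. By \eqref{bad} and \eqref{N},
\begin{equation}\label{nustar}
\|\nu\one_{\{t<t'\}}\|_*\le C(e+\delta^{1-\gamma}).
\end{equation}

Write $w=w^0+w^1$, where $Pw^0=0$ and $w^1(\cdot,t_1)=0$. By Lemma~\ref{lem:linear}, $|w^0|\le C\delta$ and $w^0$ has a bounded parabolic Lipschitz constant. Hence $\|w^0\|_{C^{2\gamma}}\le C\delta^{1-2\gamma}$. Let $A_\beta(t'):=\|w^1\|_{C^\beta(M\times[t_1,t'])}$. By \eqref{nustar} and Lemma~\ref{lem:linear},
\[
A_{3/4}(t')\le C\big(A_{1/2}(t')+\delta^{1-2\gamma}\big).
\]
On the other hand, for $t''<t'$, interpolation applied to $w^1(y,t)-w^1(y,\min\{t,t''\})$ gives
\[
A_{1/2}(t')\le A_{1/2}(t'')+C(t'-t'')^{1/8}A_{3/4}(t').
\]
Thus $A_{1/2}(t')\le2A_{1/2}(t'')+\delta^{1-2\gamma}$ whenever $t'-t''$ is below a fixed constant. Since $A_{1/2}(t_1)=0$, a bounded number of steps completes the proof.
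\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
(i) Take the solution of Proposition~\ref{prop:exist}. The distance from $X(y,h(y,t))$ to $\Gamma(s)$ is comparable to $|h(y,t)-h(y,s)|$. Hence \eqref{strip} gives
\[
\int_{\Gamma(t)\cap B_r(x_0)}\Theta_{\gamma,\lambda}\,d\mathcal H^{n-1}\le C\lambda r^{n-2}\int_0^T\rho^{\gamma-1}|\log\rho|^2\,d\rho,
\]
and \eqref{N} follows.

(ii) Suppose that a second solution agrees with the nondegenerate one up to a last time $t_1$, and that both exist beyond $t_1$. On a short interval $[t_1,t_2]$, the second solution is a graph $\tilde h$ in the collar of the first, with $|\tilde h-h|\le c_0$. Proposition~\ref{prop:stab} with $\delta=0$ gives $\tilde h=h$ there, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:max}]
First consider any classical solution for $0\le t\le T$ whose velocity has no zeros. Cover $[0,T]$ by finitely many intervals with time-independent collars. In each of them $|h_t|$ is bounded below, so
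\[
|\{s\in(0,T)\mid\dist(x,\Gamma(s))\le\ell\}|\le C\ell\quad\text{for all }x\in\R^n,\ \ell>0 .
\]
This implies \eqref{N}. By \eqref{ode}, it also implies that $v$ is Lipschitz continuous, as in \cite{CNW}.

Suppose that such a solution is given up to a time $t_1\ge0$. Let $S_i(t)$ be the solution operator of $v'=g(i,v)$, and define the Lipschitz functions
\[
G_i(x,t):=W\big(S_i(t-t_1)v(x,t_1)\big),\qquad i=0,1.
\]
In a time-independent collar around $\Gamma(t_1)$, solve $V+\kappa=G_0$ on the components with $V>0$, and $V+\kappa=G_1$ on those with $V<0$. These quasilinear equations have classical solutions for a short time, and $V$ keeps its sign. Since $h$ is monotone in $t$, a point reached at time $t$ has stayed in the phase $i$ during $(t_1,t)$. Hence $W(v)=G_i$ on the interface, and the solution has been extended. By Theorem~\ref{thm:local}(ii), we obtain a unique solution of this kind on a maximal interval $[0,T_{\max})$.

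Assume that $T_{\max}<\infty$ and that the reach stays bounded below. Then the curvature and the velocity are bounded, and $\Gamma(t)$ converges in $C^1$ to an embedded hypersurface. On some interval $[t_1,T_{\max})$ we can thus use a time-independent collar, with $\nabla h$ and $\nabla^2h$ bounded. There $V+\kappa=G_i$ as above, and the Schauder estimates extend $h$ classically to $t=T_{\max}$.

Consider a component with $V>0$. By {\bf(A)}, $G_0$ is nondecreasing in $t$. So $q:=(h(\cdot,t+\rho)-h(\cdot,t))/\rho$ satisfies $Pq\ge0$, with coefficients bounded independently of $\rho$. The maximum principle and the limit $\rho\to0$ give
\[
h_t\ge e^{-C(t-t_1)}\min h_t(\cdot,t_1)>0\quad\text{for }t_1\le t\le T_{\max}.
\]
Components with $V<0$ are treated in the same way, because $G_1$ is nonincreasing in $t$. Hence the solution extends beyond $T_{\max}$, a contradiction.
\end{proof}

\begin{remark}\label{rk:H2}
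The one-dimensional examples of nonuniqueness in \cite{CG,CNW} have a radial counterpart. Let $\Omega_0=B_{R_0}$, and let $v_0$ be a constant with $W(v_0)=(n-1)/R_0$ and $W'(v_0)g(0,v_0)>0>W'(v_0)g(1,v_0)$. The solution of
\[
R'=W(S_i(t)v_0)-\frac{n-1}R,\qquad R(0)=R_0,
\]
has $R'(0)=0$ and $R''(0)=W'(v_0)g(i,v_0)$. For small $t$ it increases if $i=0$ and decreases if $i=1$. Both families $B_{R(t)}$ therefore solve \eqref{SLP}.
\end{remark}

\subsection{The singular limit}
We now work under the assumptions of Theorem~\ref{thm:limit}. Fix a collar inside $D$, and put $h_0:=h(\cdot,0)$, which is smooth. Fix also $\gamma\in(0,\frac14]$ and $\vartheta\in(0,\frac1{2p}]$ with $(1-2\gamma)(1-2\vartheta)\ge\theta$, and set
\[
\delta:=(\ep+\sigma)^{1-2\vartheta}.
\]
All estimates are uniform in $\sigma$. We use the stretched variables $\xi:=x/\ep$ and $\tau:=(t-\ep)/\ep^2$, in which $u_\tau=\Delta u+f(u)+\ep F$. By local $L^p$ estimates, $u^\ep$ is uniformly Lipschitz continuous for the stretched parabolic distance when $\tau\ge0$.

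Three lemmas are needed; their proofs are given in the Appendix. The first describes the layer just after its generation.

\begin{lemma}\label{lem:gen}
There are functions $\tilde h_0\in C^\infty(M)$, depending on $\ep$ and $\sigma$, such that $|\tilde h_0-h_0|\le C\ep$ and $\ep^{j-1}\|\nabla^j(\tilde h_0-h_0)\|_\infty\to0$ as $\ep\to0$, for $j=1,2,3$. Moreover, let $\tilde d_0$ be the signed distance to $\{X(y,\tilde h_0(y),\ep)\mid y\in M\}$. Then, for every fixed $\tau_1$,
\[
\sup_{x\in D,\ 0\le\tau\le\tau_1}|u^\ep-U(\tilde d_0/\ep)|\to0 .
\]
\end{lemma}

For $t\ge\ep$, let $\tilde h$ be the maximal $C^{2,1}$ solution of \eqref{graph} with $\tilde h(\cdot,\ep)=\tilde h_0$ and the forcing
\begin{equation}\label{obs}
\tilde G(y,t):=\ep^{-1}\Big(u^\ep\big(X(y,\tilde h(y,t),t),t\big)-\frac12\Big).
\end{equation}
Here $u^\ep$ is a given function, so this is a standard quasilinear problem. Let $\tilde d$ be the signed distance to the resulting hypersurface $\tilde\Gamma(t)$.

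The second lemma concerns the linearization around $\tilde\Gamma$, in stretched variables. Put $z:=\tilde d/\ep$. Suppose that, during some time interval, the stretched hypersurface has a tubular neighborhood $\{|z|<1/k\}\subset D/\ep$, with nearest point projection $\pi$. For a function $\psi$, let $\psi^\pi(\xi,\tau):=\psi(\pi(\xi,\tau),\tau)$ in this neighborhood and $\psi^\pi:=0$ outside it. Fix a smooth, odd, nondecreasing function $\chi$ with $\chi(s)=s$ for $|s|\le\frac14$ and $\chi'(s)=0$ for $|s|\ge\frac12$. Define
\[
\bar z:=k^{-1}\chi(kz),\qquad\cL\psi:=\psi_\tau-\Delta\psi-f'(U(\bar z))\psi+U'(\bar z)\psi^\pi .
\]
The last term comes from \eqref{obs} and damps the translation mode.

\begin{lemma}\label{lem:contr}
There are $R\ge1$ and $k_0>0$, depending only on $n$ and $D$, with the following property. Suppose that on $I=[\tau_0-R,\tau_0]$ the above setting holds with $k\le k_0$, and that the stretched normal speed is at most $k_0$. Let $\omega=\omega(\xi)>0$ satisfy $|\nabla\log\omega|\le k_0$. Then every $C^{2,1}$ function $\psi$ satisfying the Neumann condition obeys
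\[
\|\omega\psi(\cdot,\tau_0)\|_\infty\le\tfrac14\sup_I\|\omega\psi\|_\infty+R\sup_I\|\omega\cL\psi\|_\infty .
\]
\end{lemma}

\begin{lemma}\label{lem:v}
Let $B_{\delta/2}(\bar x)\subset D$, let $\iota:[0,t]\to\{0,1\}$ be measurable, and let $\bar v'=g(\iota,\bar v)$ with $\bar v(0)=v_0(\bar x)$. Suppose that $|u^\ep(\cdot,s)-\iota(s)|\le C\ep$ in $B_{\delta/2}(\bar x)$ for all $s\in[0,t]$ outside a measurable set $\cE$. Then $|v^\ep-\bar v|\le C'(\delta+|\cE|)$ in $B_{\delta/4}(\bar x)\times[0,t]$.
\end{lemma}

We shall apply Lemma~\ref{lem:contr} to $\phi:=u^\ep-U(\bar z)$. In stretched variables, \eqref{obs} says that $V+\kappa=\phi$ on the hypersurface. Let $\kappa_i$ be the stretched principal curvatures at $\pi$, so that $|\kappa_i|\le k$. For $|z|\le1/(2k)$,
\begin{equation}\label{dist}
z_\tau-\Delta z=V(\pi)+\sum_i\frac{\kappa_i}{1-\kappa_iz}=\phi^\pi+O(k^2|z|).
\end{equation}
Where $|z|\le1/(4k)$, we have $(\partial_\tau-\Delta)U(z)=f(U)+U'(z)(z_\tau-\Delta z)$. Elsewhere $U'(\bar z)$, $U''(\bar z)$ and $f(U(\bar z))$ are $O(e^{-c/k})$. Therefore, in all of $D/\ep$,
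\begin{equation}\label{Lphi}
\cL\phi=\ep F(u^\ep,v^\ep)+O(\phi^2+k^2),\qquad|U(\bar z)-U(z)|\le Ck^2 .
\end{equation}

\begin{proposition}\label{prop:track}
If $\ep+\sigma$ is small, then $\tilde h$ exists for $\ep\le t\le T$, and
\[
|u^\ep-U(\tilde d/\ep)|\le C\ep,\qquad|\tilde h-h|\le C\delta^{1-2\gamma}\qquad\text{for }3\ep\le t\le T.
\]
\end{proposition}

\begin{proof}
With constants $K$ and $\eta$ to be chosen, put
\[
\sm(\tau):=K\ep+\eta(1+\tau)^{-3/2},\qquad\sk(\tau):=\ep^{1-2\vartheta}+\eta(1+\tau)^{-3/4}.
\]
For small $\ep$ we have $\sm\le2\eta$ and $\sk^2\le2\eta\sm$. Let $[\ep,t^*]\subset[\ep,T]$ be the largest interval on which $\tilde h$ exists and
\begin{align}
|u^\ep-U(\tilde d/\ep)|&\le\sm,\label{B1}\\
\ep|\nabla^2\tilde h|&\le\sk,\label{B2}\\
|\tilde h-h|+|\nabla\tilde h-\nabla h|&\le c_0.\label{B3}
\end{align}
These bounds allow $\tilde h$ to be continued. So $t^*=T$ will follow once we show that all three inequalities are strict on $[\ep,t^*]$.

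By \eqref{B3}, $a[\tilde h]$ is within $Cc_0$ of the fixed continuous coefficient $a[h]$. We take $c_0$ so small that the local $W^{2,1}_p$ estimates hold for $\partial_t-a[\tilde h]:\nabla^2$ with uniform constants. We then choose, in this order, $K$ and $\eta$, a large number $\tau_1$, and the bound for $\ep+\sigma$.

{\bf Step 1: the range $\tau\le\tau_1$.} In the variables $(y/\ep,\tau)$, the function $w:=(\tilde h-\tilde h_0)/\ep$ vanishes initially and satisfies
\[
w_\tau-a[\tilde h]:\nabla^2w=\ep\big(a[\tilde h]:\nabla_y^2\tilde h_0+b[\tilde h]\big)+J[\tilde h]\,\ep\tilde G .
\]
By Lemma~\ref{lem:gen} and the Lipschitz bound for $u^\ep$, the right-hand side is bounded by $o(1)+C|w|$ as $\ep\to0$. The maximum principle gives $w=o(1)$ for $\tau\le\tau_1$. The $L^p$ estimate then shows that $w$ and $\nabla w$ are $o(1)$ in $C^{1/2}$. Thus the right-hand side is bounded in $C^{1/2}$, and hence is $o(1)$ in $C^{1/4}$. The Schauder estimate gives $\nabla^2w=o(1)$. By Lemma~\ref{lem:gen}, the left-hand sides of \eqref{B1}--\eqref{B3} are all $o(1)$. So for any fixed $\tau_1$ and small $\ep$, these inequalities are strict for $\tau\le\tau_1$.

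{\bf Step 2: inequality \eqref{B1} for $\tau\ge\tau_1$.} By \eqref{B2}, \eqref{B3} and $\sk\ge\ep$, the stretched hypersurface has a tubular neighborhood of radius $1/(C_1\sk)$ in $D/\ep$. Here $C_1$ depends only on $X$, $h$ and $D$. Its normal speed is at most $C(\sk+\sm)$. For small $\eta$ we can thus apply Lemma~\ref{lem:contr} on $[\tau-R,\tau]$, with $k=C_1\sk(\tau-R)$ and $\omega=1$. If $\tau_1$ is large, then $\sm(\tau-R)\le2\sm(\tau)$. From \eqref{Lphi} we obtain
\[
|u^\ep-U(\tilde d/\ep)|\le\tfrac12\sm+C_2\ep+C_2\eta\sm,
\]
where $C_2$ is independent of $K$ and $\eta$. We fix $K>4C_2$ and $\eta<1/(4C_2)$. Then \eqref{B1} is strict.

We also have $|\phi|+|\phi_\tau-\Delta\phi|\le C\sm$ on each such interval. Hence the local parabolic Lipschitz constant of $\phi$ is at most $C\sm$. Moreover $\ep\tilde G=\phi$ on $\tilde\Gamma$, and $|\nabla\tilde h|+\ep|\tilde h_t|\le C$. In the original variables it follows that
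\begin{equation}\label{Gholder}
|\tilde G|+\ep^\vartheta[\tilde G]_\vartheta\le C\sm(\tau)/\ep\quad\text{on }M\times[t-r^2,t],\qquad r^2:=\frac{t-\ep}2=\frac{\ep^2\tau}2 .
\end{equation}

{\bf Step 3: inequality \eqref{B2} for $\tau\ge\tau_1$.} The constants in this step do not depend on $\tau_1$. The function $\hat h:=\tilde h-h_0$ solves
\[
\hat h_t-a[\tilde h]:\nabla^2\hat h=a[\tilde h]:\nabla^2h_0+b[\tilde h]+J[\tilde h]\tilde G .
\]
By \eqref{B1}, $|\tilde G|\le\sm/\ep$ at all times. The maximum principle gives $|\hat h|\le C(\ep+r^2)$ up to time $t$. Put $E:=1+1/(\ep\tau)$. Then $r^{-2}|\hat h|+|\tilde G|\le CE$ on $M\times[t-r^2,t]$. The interior $L^p$ estimate at scale $r$ yields
\begin{equation}\label{C1}
r^{-1}|\hat h|+|\nabla\hat h|+r^{-1/2}[\hat h]_{1/2}+r^{1/2}[\nabla\hat h]_{1/2}\le CrE\le C(r+\tau^{-1/2})
\end{equation}
on $M\times[t-r^2/2,t]$. So the coefficients are uniformly H\"older continuous at scale $r$. The interior Schauder estimate and \eqref{Gholder} give, at time $t$,
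\begin{equation}\label{C2}
\ep|\nabla^2\tilde h|\le C\ep\big(E+r^\vartheta[\tilde G]_\vartheta\big)\le C\big(\ep+\tau^{-1}+\tau^{\vartheta/2}\sm\big)\le C\big(\ep^{1-\vartheta}+\tau^{-1}\big),
\end{equation}
where we used $\tau\le T/\ep^2$. This is less than $\sk$ if $\tau_1$ is large and $\ep$ is small.

For $t\le3\ep$, estimate \eqref{C1} also shows that \eqref{B3} is strict, after a further increase of $\tau_1$. Hence $t^*>3\ep$.

For $2\ep\le t\le t^*$ we have $\tau\ge1/\ep$. So $E\le2$ and
\begin{equation}\label{late}
|u^\ep-U(\tilde d/\ep)|\le C\ep,\qquad|\nabla^2\tilde h|\le C\ep^{-\vartheta}.
\end{equation}
By \eqref{C1}, $\tilde h$ and $\nabla\tilde h$ are bounded in $C^{1/2}(M\times[3\ep,t^*])$. Here the seminorms in \eqref{C1} handle time differences below $r^2/2$, and the supremum bounds handle larger ones. By interpolation,
\[
\|\hat h(\cdot,3\ep)\|_{W^{2-2/p}_p}\le C\|\hat h(\cdot,3\ep)\|_{C^{1,1-1/p}(M)}\le C\ep^{\frac1{2p}-\vartheta}\le C .
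\]
Finally $|h(\cdot,t)-h_0|\le Ct^{1-\vartheta}$ by the Sobolev embedding, so $|\tilde h-h|\le\delta$ at $t=3\ep$. Thus (a) and (b) of Proposition~\ref{prop:stab} hold with $t_1=3\ep$ and $t_2=t^*$.

{\bf Step 4: identification of the velocity.} We verify (c). Fix $t\in[3\ep,t^*]$ and $\tilde x=X(y,\tilde h(y,t),t)$, and put
\[
v_*:=\tilde v(\tilde x,t),\qquad\cE:=[0,3\ep]\cup\{s\in(3\ep,t]\mid\dist(\tilde x,\tilde\Gamma(s))<\delta\}.
\]
By \eqref{late} and $\delta/\ep\ge\ep^{-2\vartheta}$, Lemma~\ref{lem:v} applies with $\iota(s)=\one_{\tilde\Omega(s)}(\tilde x)$. It gives
\begin{equation}\label{vosc}
|v^\ep-v_*|\le C(\delta+|\cE|)\quad\text{in }B_{\delta/4}(\tilde x)\times[t-\ep,t].
\end{equation}

By the definition of $W$, the function $F_*:=F(U,v_*)-W(v_*)U'$ is orthogonal to $U'$. Hence
\[
\Psi(z):=U'(z)\Big(\frac{W(v_*)}{U'(0)}-\int_0^z\frac1{U'(z')^2}\int_{-\infty}^{z'}F_*U'\,dz''\,dz'\Big)
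\]
is bounded, and $\Psi'$ and $\Psi''$ decay exponentially, uniformly for bounded $v_*$. It satisfies
\[
-\Psi''-f'(U)\Psi+U'\Psi(0)=F(U,v_*),\qquad\Psi(0)=W(v_*).
\]
By \eqref{late} we can take $k=C\ep^{1-\vartheta}$ on $[2\ep,t]$, and then $|\phi|\le C\ep$. By \eqref{dist}, $\cL\Psi(\bar z)=F(U(\bar z),v_*)+O(\ep)$. In view of \eqref{Lphi}, the function $\psi:=\phi-\ep\Psi(\bar z)$ satisfies
\[
|\psi|\le C\ep,\qquad|\cL\psi|\le C\ep\big(|v^\ep-v_*|+\ep^{1-2\vartheta}\big).
\]
Take $\omega:=e^{-k_0|x-\tilde x|/\ep}$, which is at most $C\ep$ outside $B_{\delta/4}(\tilde x)$. By \eqref{vosc}, $|\omega\cL\psi|\le C\ep(\delta+|\cE|)$ in $D\times[t-\ep,t]$. We iterate Lemma~\ref{lem:contr} $j:=\lceil|\log\ep|\rceil$ times. This is possible because $jR\ep^2\le\ep$, and it gives
\[
\ep|\tilde G(y,t)-W(v_*)|=|\psi(\tilde x,t)|\le C4^{-j}\ep+C\ep(\delta+|\cE|)\le C\ep(\delta+|\cE|).
\]
This is (c).

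Proposition~\ref{prop:stab} now gives $|\tilde h-h|\le C\delta^{1-2\gamma}$ on $[3\ep,t^*]$. By interpolation with the $C^{1/2}$ bounds for the gradients, \eqref{B3} is strict when $\ep+\sigma$ is small. Hence $t^*=T$, and both asserted estimates hold.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
Since $\delta^{1-2\gamma}\le(\ep+\sigma)^\theta$, Proposition~\ref{prop:track} gives (i). Assertion (ii) follows because $U$ tends to its limits exponentially.

For (iii), let $\dist(x,\partial D)\ge\delta$, and apply Lemma~\ref{lem:v} with $\iota(s)=\one_{\Omega(s)}(x)$. By (ii),
\[
|v^\ep(x,t)-v(x,t)|\le C\delta+C\big|\{s\in(0,t)\mid\dist(x,\Gamma(s))\le C(\ep+\sigma)^\theta\}\big| .
\]
We integrate in $x$ and use Fubini's theorem. The remaining points form a set of measure $O(\delta)$, on which $v^\ep$ and $v$ are bounded.
\end{proof}

\section*{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:linear}]
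We extend $a$ constantly in time, and $B$, $B_0$, $\nu_0$, $\nu$ by zero. So we may assume that $t_2-t_1=\Lambda$.

(i) Take a partition of unity $\{\chi_i\}$ subordinate to coordinate charts, and cutoff functions $\chi_i'$ equal to $1$ near the support of $\chi_i$. In each chart extend $a$ to $\R^{n-1}$, and let $\mathcal K_i$ be the fundamental solution of $\partial_t-a^{jl}\partial_{jl}$. Write $\varrho$ for the parabolic distance to the pole. The Gaussian bounds in \cite[Chapter IV, \S13]{LSU} imply
\[
|\mathcal K_i|\le C\varrho^{1-n},\qquad|\nabla\mathcal K_i|\le C\varrho^{-n},\qquad|\partial_t\mathcal K_i|\le C\varrho^{-n-1}.
\]
Put $w_1:=\sum_i\chi_i'\iint\mathcal K_i\chi_i\nu$, which lies in $W^{2,1}_p$ because $\nu$ is bounded. A dyadic decomposition gives $|w_1|\le C\|\nu\|_*$ and the stated bound for $\nabla w_1$.

Consider two points at parabolic distance $d$. To the difference of the values of $w_1$, each dyadic scale $r\le4d$ contributes at most $Cr\|\nu\|_*$, and each larger scale at most $Cd\|\nu\|_*$. So the difference is at most $Cd(1+|\log d|)\|\nu\|_*$, which gives the $C^{3/4}$ bound.

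The term of scale $r$ in the bound for $\nabla w_1$ has supremum at most $\|\nu\|_*$. Its $L^1$ norm is at most $Cr\|\nu\|_{L^1}\le Cr\|\nu\|_*$, since $|Q_r|\le Cr^{n+1}$. Its $L^{2p}$ norm is therefore at most $Cr^{1/(2p)}\|\nu\|_*$, and summation gives $\|\nabla w_1\|_{L^{2p}}\le C\|\nu\|_*$. The same bounds hold for each of the potentials $\iint\mathcal K_i\chi_i\nu$. Now $Pw_1-\nu$ consists of these potentials and their gradients, multiplied by functions bounded in $L^{2p}$. Thus $\|Pw_1-\nu\|_{L^p}\le C\|\nu\|_*$. The $L^p$ estimate \cite[Chapter IV, Theorem 9.1]{LSU} for $w_2:=w-w_1$ completes the proof of (i).

(ii) The solution operator of $P$ preserves order. This follows by approximating $B$ and $B_0$ with smooth functions and using the $L^p$ estimate. The solution with initial value $1$ is bounded in $W^{2,1}_p$, and we compare $w$ with its multiples.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:gen}]
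We follow the rescaling argument of \cite{AM}. By comparison, $u^-\le u^\ep\le u^+$, where $u^\pm$ solve the scalar Neumann problems
\[
u_t=\Delta u+\ep^{-2}f(u)\pm\ep^{-1}\sup|F|,\qquad u(\cdot,0)=u_0 .
\]
Let $\Omega^\pm(t)$, $0\le t\le T_1$, be the corresponding smooth mean curvature flows with constant forcing, starting from $\Omega_0$. Theorem~1.3 of \cite{AHM}, applied to $1-u^\pm$, states the following. For each small $\eta>0$ there is $C_\eta$ such that, for small $\ep$ and $4\ep^2|\log\ep|\le t\le T_1$,
\[
|u^\pm-\one_{\Omega^\pm(t)}|\le\eta\quad\text{where }\dist(x,\partial\Omega^\pm(t))\ge C_\eta\ep .
\]
Since $\partial\Omega^\pm(t)$ is within $Ct$ of $\Gamma_0$, we obtain
\begin{equation}\tag{A.1}\label{thick}
|u^\ep-\one_{\Omega_0}|\le\eta\quad\text{if }\dist(x,\Gamma_0)\ge C'_\eta\ep,\quad\ep/2\le t\le2\ep .
\end{equation}

Let $\ep\to0$ and $\Gamma_0\ni x_\ep\to x_0$, and let $\mathbf e$ be the inner normal at $x_0$. Along a subsequence, $u^\ep(x_\ep+\ep\xi,\ep+\ep^2\tau)$ converges locally uniformly, together with its spatial gradient, to a bounded entire solution of $u_\tau=\Delta u+f(u)$. By \eqref{thick}, this solution tends to $0$ and $1$ as $\xi\cdot\mathbf e\to-\infty$ and $+\infty$, uniformly in the remaining variables. By \cite[Theorem 3.1]{BH} (see also \cite[Section 3.2]{AM}), every such solution has the form $U(\xi\cdot\mathbf e+c)$ with a constant $c$.

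Since $U'>0$ and the fibres of the collar are transversal to $\Gamma_0$, it follows that for small $\ep$ the set $\{u^\ep(\cdot,\ep)=\frac12\}$ is a graph $\bar h$ in the collar. Moreover $|\bar h-h_0|\le C\ep$ and $\|\nabla(\bar h-h_0)\|_\infty\to0$. Let $\tilde h_0-h_0$ be a mollification of $\bar h-h_0$ at scale $\ep$. Then $\tilde h_0-\bar h=o(\ep)$, and the derivative bounds hold. The last assertion follows from the above convergence at distances $O(\ep)$ from $\Gamma_0$, and from \eqref{thick} elsewhere.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:contr}]
Suppose that the assertion fails for $R=j$ and $k_0=1/j$, for every $j$. Note that $\ep_j\to0$, because the tubular neighborhoods lie in $D/\ep_j$. After a translation and a normalization, we have $\tau_0=0$, $\omega_j(0)=1$ and
\[
|\omega_j\psi_j|\le1,\qquad|\omega_j\cL\psi_j|\le1/j,\qquad|\psi_j(0,0)|\ge\tfrac14 .
\]
In particular $|\psi_j|\le e^{|\xi|/j}$. Since $|\bar z|\ge|z|/4$ in the tubular neighborhood, we also have $|U'(\bar z)\psi_j^\pi|\le Ce^{-|z|/8}e^{|\xi|/j}$ for large $j$. By local $L^p$ estimates, a subsequence converges locally uniformly to a function $\psi$, defined for $\tau\le0$, with $|\psi|\le1$ and $\psi(0,0)\ne0$.

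{\bf Case 1:} $|z_j(0,0)|\to\infty$. Since $f'(0)=f'(1)=-\frac12$, we have $\psi_\tau=\Delta\psi-\frac12\psi$, either in $\R^n$ or in a half-space with the Neumann condition. The maximum principle gives $\psi=0$, a contradiction.

{\bf Case 2:} $z_j(0,0)$ is bounded. The curvature and the speed tend to zero, so the hypersurfaces converge locally to a stationary hyperplane. In coordinates $(\xi',z)$ adapted to it,
\[
\psi_\tau=\Delta\psi+f'(U(z))\psi-U'(z)\psi(\xi',0,\tau).
\]
Put $A:=\int\psi U'\,dz\big/\int(U')^2\,dz$ and $\psi^\perp:=\psi-AU'$. Using $(U')''+f'(U)U'=0$, we find
\[
A_\tau=\Delta_{\xi'}A-\psi(\xi',0,\tau),\qquad\psi^\perp_\tau=\Delta\psi^\perp+f'(U)\psi^\perp .
\]
Since $f'(U)\le-\frac14$ for large $|z|$, the maximum principle shows that $\psi^\perp$ decays exponentially in $z$, uniformly in $(\xi',\tau)$. By local estimates, so do its derivatives.

The operator $-\partial_z^2-f'(U)$ has the positive ground state $U'$, with eigenvalue $0$, and its essential spectrum is $[\frac12,\infty)$. It is thus bounded below by some $\lambda_1>0$ on the orthogonal complement of $U'$. Hence the bounded function $N:=\int(\psi^\perp)^2dz$ satisfies
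\[
N_\tau\le\Delta_{\xi'}N-2\lambda_1N\quad\text{for all }\tau\le0,
\]
and so $N=0$. Then $A_\tau=\Delta_{\xi'}A-U'(0)A$, and $A=0$ for the same reason. This is again a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:v}]
In $B_{\delta/2}(\bar x)$, the difference $w:=v^\ep-\bar v$ is bounded and satisfies
\[
|w_s-\sigma^2\Delta w|\le C\big(|w|+\ep+\one_\cE(s)\big),\qquad|w(\cdot,0)|\le C\delta .
\]
If $\sigma=0$, Gronwall's inequality gives the result. If $\sigma>0$, put
\[
\Upsilon(x):=\exp\Big(\frac{\sqrt{\sigma^2+|x-\bar x|^2}-\delta/2}{\sigma}\Big).
\]
Then $\sigma^2\Delta\Upsilon\le(n+1)\Upsilon$, and $\Upsilon\ge1$ on $\partial B_{\delta/2}(\bar x)$. By comparison,
\[
|w|\le C'e^{C's}\big(\delta+|\cE\cap(0,s)|+\Upsilon\big)
\]
for a large constant $C'$. In $B_{\delta/4}(\bar x)$ we have $\Upsilon\le e^{1-\delta/(4\sigma)}\le C\delta$, because $\delta/\sigma\ge(\ep+\sigma)^{-2\vartheta}$.
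\end{proof}

\end{document}
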